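\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rtot}{\rho_\mathrm{tot}}
\newcommand{\reff}{\rho_\mathrm{eff}}
\newcommand{\rtyp}{\rho_\mathrm{typ}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The density of states of ultracold collision complexes between the zero-field and strong-field limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the density of states (DOS) that sets the sticking time of an ultracold $N$-atom collision complex are known when the total angular momentum $J$ is conserved, $\rho_0$, and when an electric field mixes $J$ completely, $\rtot$. We solve exactly a random-matrix model that connects these limits. At every field strength $\cE$, the sticking time follows the field-free law with $\rho_0$ replaced by $\sum_J\rho_Jx_0\cdots x_{J-1}$, where the $x_J$ are explicit, independent random factors. For $s$-wave collisions with $N\ge4$ and large $\rtot/\rho_0$, the solution has a localization transition in $J$. It occurs at the field $\cE_c$ where the golden-rule rate for leaving $J=0$ equals the inverse field-free sticking time. The typical DOS is of order $\rho_0$ below $\cE_c$, and of order $\rho_0(\rtot/\rho_0)^{1-\cE_c^2/\cE^2}$ above it. We also show that the complexes decay as a power of time, and we determine the exponent at every field. Published data place $\cE_c$ at tens of V/cm for NaK-NaK and at a few V/cm for RbCs-RbCs.
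\end{abstract}

\maketitle

\section{Introduction}

Ultracold polar molecules are used for quantum simulation, quantum information, and state-resolved chemistry \cite{review}. Unless they are shielded from one another, they are lost when they collide, even if they cannot react. This loss is attributed to long-lived collision complexes \cite{mayle}, which can be excited by the trapping light \cite{photo}. The lifetime of a complex, or sticking time, is usually estimated from its density of states (DOS) $\rho$ with Rice-Ramsperger-Kassel-Marcus (RRKM) theory. For one open channel this gives
\begin{equation}\label{eq:rrkm}
\tau_\mathrm{RRKM}=2\pi\hbar\rho .
\end{equation}

Christianen, Karman, and Groenenboom \cite{ckg} expressed $\rho$ as a phase-space integral for a general $N$-atom potential energy surface (PES). Their approach is supported by measurements on KRb and RbCs \cite{agree}, whereas experiments on NaK and NaRb have been interpreted in terms of much longer lifetimes \cite{disagree}. Recent work examines threshold effects \cite{xu}, long-range states \cite{croft}, and quantum reflection \cite{jozwiak} as possible causes. A separate question is which states should be counted in an electric field. Reference~\cite{ckg} gives formulas for conserved and for completely mixed total angular momentum $J$. For NaK-NaK these yield $6~\mu$s and $0.1$~s. Intermediate fields were left open.

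The closest work on that regime is by Man \emph{et al.}~\cite{man}. They obtained Stark couplings from classical trajectories, computed time-delay distributions numerically, and fitted an effective DOS. They found a crossover when the coupling between $J=0$ and $1$ reaches the level spacing, whatever the largest $J$ included. Qu\'em\'ener \emph{et al.}~\cite{quemener} treated the effect of the field on the entrance channel, with $J$ conserved inside the complex. To our knowledge, no formula for the DOS or the decay law at intermediate fields is available.

Here we derive both, within a statistical model. In Secs.~\ref{sec:count} and \ref{sec:model} we describe the complex as a ladder of chaotic manifolds labeled by $J$. In Sec.~\ref{sec:exact} we obtain the full distribution of the sticking time for any number of manifolds and any couplings. In Secs.~\ref{sec:typ} and \ref{sec:trans} we recover the two known limits and show that a localization transition separates them. In Sec.~\ref{sec:loss} we determine the decay law, and in Sec.~\ref{sec:num} we give estimates for bialkali molecules.

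Several ideas come from localization theory. Rotational invariance is known to give independent increments in products of random matrices \cite{newman}. Related multiplicative structures occur in the supersymmetric sigma model \cite{susy} and in the time delay of one-dimensional disordered systems \cite{texier}. Transitions out of power-law localized phases are known for some chains and graphs \cite{dss,sadel}, and localization in the vibrational state space of molecules was studied in Ref.~\cite{logan}.

\section{Theory}

\subsection{Counting angular momentum states in a field}\label{sec:count}

We consider $s$-wave collisions of nonreactive ground-state molecules and treat the nuclear spins as spectators. The single open channel has $J=0$, projection $M=0$, and parity $p=1$. A static field $\cE$ along $Z$ conserves $M$. It also conserves the reflection in a plane containing $Z$, whose eigenvalue for $M=0$ is $p(-1)^J$. The accessible states therefore form manifolds $J=0,\dots,J_\mathrm{max}$ with $p=(-1)^J$, and the Stark term $-\cE d_Z$ couples only neighboring manifolds.

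Let $\rho_J$ be the DOS of manifold $J$, and let $v_J^2$ be the mean-square Stark matrix element between nearby levels of $J$ and $J+1$. We define
\begin{equation}\label{eq:defs}
\tau_J=2\pi\hbar\rho_J,\qquad \rtot=\sum_J\rho_J,\qquad \cR=\frac{\rtot}{\rho_0},\qquad g_J=4\pi^2\rho_J\rho_{J+1}v_J^2 .
\end{equation}
The golden-rule rate for $J\to J+1$ is $g_J/\tau_J$.

Our solution holds for any positive $\rho_J$ and $g_J$. For a complex of $N\ge4$ atoms, their values follow quasiclassically. When $J\ll J_*=\sqrt{\cR}$, the energy of overall rotation is negligible and $\rho_J=(2J+1)\rho_0$ \cite{ckg}. In the same approximation, every manifold follows the classical $J=0$ motion. We write $d_Z(t)=\sum_qD^{1*}_{0q}d_q(t)$, where the components $d_q$ of the dipole moment refer to the body-fixed frame at $t=0$. For symmetric-top functions $|J\lambda M\rangle$, the orthogonality of the $3j$ symbols gives
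\begin{equation}
\sum_{\lambda\lambda'}\langle J{+}1\,\lambda'0|D^{1*}_{0q}|J\lambda0\rangle\langle J{+}1\,\lambda'0|D^{1*}_{0q'}|J\lambda0\rangle^*=\frac{J+1}{3}\,\delta_{qq'} .
\end{equation}
The usual relation between matrix elements and classical correlation functions \cite{feingold,man} then yields $\rho_J\rho_{J+1}v_J^2=(J+1)\rho_0\cE^2C_d/(6\pi\hbar)$. Here $C_d=\int_{-\infty}^\infty\av{\bm d(t)\cdot\bm d(0)}\,dt$ is evaluated in the microcanonical $J=0$ ensemble. Hence
\begin{equation}\label{eq:ladder}
\rho_J=(2J+1)\rho_0,\qquad g_J=(J+1)g,
\end{equation}
with
\begin{equation}\label{eq:Ec}
g=\frac{\cE^2}{\cE_c^2},\qquad \cE_c=\hbar\sqrt{\frac{3}{\tau_0C_d}} .
\end{equation}

For the asymptotic results we assume Eq.~\eqref{eq:ladder} only for $J\le c_0J_*$, with $c_0$ a small constant, and we allow relative errors $O(J/J_*)$. Nothing is assumed about higher $J$.

\subsection{Statistical model}\label{sec:model}

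We represent the chaotic manifolds by independent matrices $H_J$ from the Gaussian orthogonal ensemble (GOE), with level densities $\rho_J$. To each we attach a real matrix $W_J=(W_J^-,W_J^+)$ with orthogonal columns. Its elements in the eigenbasis of $H_J$ have variance $1/(\pi^2\rho_J)$, which is called ideal coupling. Each $W_J^\pm$ has $n$ columns, except that $W_0^-$ is the single entrance channel and $W_{J_\mathrm{max}}^+$ is absent. The Stark blocks of the full Hamiltonian $H$ are
\begin{equation}\label{eq:stark}
H_{J,J+1}=\pi\kappa_JW_J^+(W_{J+1}^-)^T,\qquad \kappa_J^2=\frac{g_J}{4n} .
\end{equation}
The model is defined by taking first the dimensions of the $H_J$ and then $n$ to infinity. A Stark matrix element is a sum of $n$ independent products, so any finite set of them becomes a set of independent Gaussians with variances $v_J^2$. From here on, $\av{\cdot}$ denotes the average over this ensemble.

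The scattering matrix is $S=e^{i\theta}=(1-iK)/(1+iK)$, with $K=\pi(W_0^-)^T(E-H)^{-1}W_0^-$. As in Refs.~\cite{man,xu}, the sticking time is the Wigner time delay,
\begin{equation}\label{eq:wigner}
\tau=\hbar\frac{d\theta}{dE}=-\frac{2\hbar K'}{1+K^2} .
\end{equation}

We need two known facts about a single manifold \cite{brouwer,bfb}. Let $W_J$ have $\nu_J$ columns, and define $K_J=\pi W_J^T(E-H_J)^{-1}W_J$ and $S_J=(1-iK_J)(1+iK_J)^{-1}$.

(i) The distribution of the function $S_J(E)$ is invariant under shifts of $E$, and under $S_J\to US_JU^T$ for every constant unitary $U$. At fixed $E$, the matrix $S_J$ belongs to the circular orthogonal ensemble (COE), and $K_J$ has a density proportional to $|\det(1+iK_J)|^{-\nu_J-1}$.

(ii) The delay matrix $Q_J=-2\hbar(1+K_J^2)^{-1/2}K_J'(1+K_J^2)^{-1/2}$ is independent of $K_J$, and $\tau_JQ_J^{-1}$ is a real Wishart matrix with $2\nu_J+1$ degrees of freedom. Consequently, $b^TQ_Jb$ is distributed as $\tau_J/\chi^2_{\nu_J+2}$ for every real unit vector $b$.

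Here $\chi^2_\nu$ denotes a chi-squared variable with $\nu$ degrees of freedom. Without a field, (ii) gives $\tau=\tau_0/\chi_3^2$, whose mean is the RRKM time.

\subsection{Exact DOS calculation}\label{sec:exact}

In this section we show that, for any $\rho_J$ and $g_J$, the sticking time is distributed as
\begin{equation}\label{eq:main}
\tau=\frac{2\pi\hbar\,\reff}{\chi_3^2},\qquad \reff=\sum_{J=0}^{J_\mathrm{max}}\rho_JX_J,\qquad X_J=\prod_{j<J}x_j .
\end{equation}
The variables $\chi_3^2,x_0,x_1,\dots$ are independent, and
\begin{equation}\label{eq:x}
x_j=\sum_k\frac{g_j\,\xi_k^2}{4\pi^2\epsilon_k^2+g_j^2/4} .
\end{equation}
For each $j$, the $\epsilon_k$ are an infinite GOE spectrum with unit mean spacing, and the $\xi_k$ are independent standard normal variables. The term $J$ in Eq.~\eqref{eq:main} is the time spent in manifold $J$.

We first express $\tau$ in terms of channel amplitudes. We then show that the ratios of successive amplitudes are independent, and finally we calculate their distributions.

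\subsubsection{Channel amplitudes}

Let $\Psi=(\psi_0,\psi_1,\dots)$ be the real solution of $(E-H)\Psi=W_0^-f_0^-$, and set $u_J=\pi W_J^T\psi_J$. In blocks, the equation reads $(E-H_J)\psi_J=W_Jf_J$, with
\begin{equation}
f_J^+=\kappa_Ju_{J+1}^-,\qquad f_{J+1}^-=\kappa_Ju_J^+ .
\end{equation}
Thus $u_J=K_Jf_J$, and the amplitudes $a_J=f_J+iu_J=(a_J^-,a_J^+)$ obey
\begin{align}
a_J^*&=S_Ja_J,\label{eq:manifold}\\
a_J^+&=\kappa_J\,\mathrm{Im}\,a_{J+1}^-+i\kappa_J^{-1}\,\mathrm{Re}\,a_{J+1}^- .\label{eq:link}
\end{align}
We normalize to $|a_0^-|=1$, so that Eq.~\eqref{eq:wigner} becomes $\tau=2\pi\hbar\sum_J|\psi_J|^2$.

The vector $b_J=(1+K_J^2)^{1/2}f_J$ has length $|a_J|$, and $2\pi\hbar|\psi_J|^2=-2\hbar f_J^TK_J'f_J=b_J^TQ_Jb_J$. The vectors $b_J$ depend only on the matrices $K_j$ at energy $E$. By (ii), therefore,
\begin{equation}\label{eq:amp}
\tau=\sum_J\tau_J\frac{|a_J^-|^2+|a_J^+|^2}{\chi^2_{\nu_J+2}},
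\end{equation}
where the denominators are independent of each other and of all amplitudes. It remains to find the joint distribution of
\begin{equation}
y_J=\frac{|a_J^+|^2}{|a_J^-|^2},\qquad x_J^{(n)}=\frac{|a_{J+1}^-|^2}{|a_J^+|^2} .
\end{equation}

\subsubsection{Independence of the amplitude ratios}

We view the ladder as a sequence of elements, which are alternately manifolds, Eq.~\eqref{eq:manifold}, and links, Eq.~\eqref{eq:link}. Each cut between two elements carries a vector $a\in\mathbb C^n$.

Replacing $S_J$ by $US_JU^T$ replaces the solutions $a_J$ of Eq.~\eqref{eq:manifold} by $U^*a_J$. By (i), a manifold is thus statistically invariant under separate unitary rotations of $a_J^-$ and $a_J^+$. We may therefore insert independent Haar-distributed rotations on both sides of each link, and count them as part of the link. This does not change the joint distribution of the norms. All elements are now independent, and each is statistically invariant under rotations on either side.

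Fix a cut, and let $\Lambda$ be the set of vectors $a$ allowed by the elements above it. At the cut $a_J^-$ we have $\Lambda=(1+i\tilde K)\mathbb R^n$, where $\tilde K$ is the real symmetric $K$ matrix of the upper part. Equation~\eqref{eq:link} maps this to $i(1-i\kappa^2\tilde K)\mathbb R^n$. In both cases $\Lambda=V\mathbb R^n$ with $V$ unitary. By the invariance of the upper part, $V$ can be taken Haar distributed.

Now condition on the upper part. It affects the amplitudes at and below the cut only through $\Lambda$. The invariance of the lower part has two consequences. First, the distribution of the norms at and below the cut does not depend on $\Lambda$, because any two such subspaces are related by a rotation. Second, given these norms, the direction $a/|a|$ is uniform on the unit sphere of $\Lambda$. This is because the rotations $VOV^{-1}$, with $O$ real orthogonal, preserve $\Lambda$ and act transitively on that sphere.

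The ratios above the cut depend only on the upper part and on $a/|a|$. They are therefore independent of the ratios below it. Since this holds at every cut, all $y_J$ and $x_J^{(n)}$ are mutually independent. The argument also shows how to compute each ratio. We place a Haar-distributed subspace above the element, and choose a uniform unit vector in the resulting subspace below it.

\subsubsection{Carrying out the averages}

Consider a manifold with $m$ lower and $n$ upper channels, and denote the corresponding blocks of $K_J$ by $K_{11}$, $K_{21}$, and $K_{22}$. By invariance we may take the upper subspace to be $i\mathbb R^n$, which means $f^+=0$. Then $a^-=(1+iK_{11})f^-$ and $a^+=iK_{21}f^-$. Hence $y=|Be|^2$, where $B=K_{21}(1+K_{11}^2)^{-1/2}$ and $e$ is a uniform unit vector. With $F=1+BB^T$, the Schur complement formula gives
\begin{equation}
\det(1+iK_J)=\det(1+iK_{11})\,\det\!\left[F+i(K_{22}-BK_{11}B^T)\right].
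\end{equation}
We substitute $K_{22}=BK_{11}B^T+F^{1/2}YF^{1/2}$, which has Jacobian $(\det F)^{(n+1)/2}$. The density in (i) then factorizes, and $B$ has a density proportional to $(\det F)^{-(2m+n+1)/2}$.

This density is orthogonally invariant, so we may take $Be$ to be the first column, $\beta$. Rescaling the other columns by $(1+\beta\beta^T)^{1/2}$ and integrating over them leaves the density $(1+|\beta|^2)^{-(m+n+2)/2}$ on $\mathbb R^n$. Thus $y$ is a ratio of independent chi-squared variables,
\begin{equation}\label{eq:y}
y=\chi_n^2/\chi_{m+2}^2 .
\end{equation}

For a link we write $a_{J+1}^-=Vc$ with $c\in\mathbb R^n$. Equation~\eqref{eq:link} gives $|a_J^+|^2=c^TGc$, where
\begin{equation}
G=\frac{\kappa_J^{-2}+\kappa_J^2}{2}+\frac{\kappa_J^{-2}-\kappa_J^2}{2}\,\mathrm{Re}(V^TV)=\frac{(1-zU)(1-zU)^\dagger}{1-z^2} .
\end{equation}
Here $z=(1-\kappa_J^2)/(1+\kappa_J^2)$, and $U=-V^TV$ is a COE matrix with eigenphases $\vartheta_k\in(-\pi,\pi]$. A uniform unit vector below the link corresponds to $c=G^{-1/2}e$, with $e$ uniform and independent of $U$. In the real eigenbasis of $U$,
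\begin{equation}\label{eq:xn}
x_J^{(n)}=e^TG^{-1}e=\sum_{k=1}^ne_k^2\,\frac{1-z^2}{|1-ze^{i\vartheta_k}|^2} .
\end{equation}

Equation~\eqref{eq:amp} now reads
\begin{equation}\label{eq:finite}
\tau=\sum_J\tau_J\frac{1+y_J}{\chi^2_{\nu_J+2}}\prod_{j<J}y_jx_j^{(n)},
\end{equation}
with $y_{J_\mathrm{max}}=0$. This is exact for every $n$. As a check, the term $J$ has mean $\tau_J$, in agreement with the general relation between the mean delay and the DOS.

We finally let $n\to\infty$. In Eq.~\eqref{eq:xn} we have $n(1-z)\to g_J/2$ and $ne_k^2\to\xi_k^2$, and the points $n\vartheta_k/2\pi$ converge to the GOE spectrum $\epsilon_k$ \cite{mehta}. These points have unit density, so those with modulus above $L$ contribute $O(g_J/L)$ to the mean, uniformly in $n$. Hence $x_J^{(n)}$ converges in distribution to Eq.~\eqref{eq:x}.

The manifold $J=0$ has $m=1$. By Eq.~\eqref{eq:y}, $y_0/n$ and $(1+y_0)/\chi^2_{n+3}$ tend to the same variable $1/\chi_3^2$. For $0<J<J_\mathrm{max}$ we have $y_J\to1$, and for all $J\ge1$ we have $n(1+y_J)/\chi^2_{\nu_J+2}\to1$. Inserting these limits into Eq.~\eqref{eq:finite} proves Eq.~\eqref{eq:main}.

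\section{Results}

\subsection{Mean and typical DOS}\label{sec:typ}

The factor $x_j$ is the normalized local DOS of a GOE spectrum with broadened levels, a quantity known from the theory of absorbing cavities \cite{savin}. In Appendix~\ref{app:x} we derive the properties that we need:
\begin{gather}
\av{x_j}=1,\qquad \frac4{g_j}\le\mathrm{Var}\,x_j\le\frac4{g_j}+\frac4{g_j^2},\qquad \av{\ln x_j}\ge-\frac2{g_j},\label{eq:xprop}\\
\av{x_j^s}=1+\frac{2s(s-1)}{g_j}+O(g_j^{-3/2}).\label{eq:xmom}
\end{gather}
The expansion holds for large $g_j$, locally uniformly in the strip $-1\le\mathrm{Re}\,s\le2$.

For $g_j\to0$, Eq.~\eqref{eq:x} gives $x_j\to0$, so $\reff\to\rho_0$. For $g_j\to\infty$, Eq.~\eqref{eq:xprop} gives $x_j\to1$, so $\reff\to\rtot$. These are the two limits of Ref.~\cite{ckg}. Between them, the effective DOS is itself a random variable.

Its mean is $\rtot$ at every nonzero field, because even very narrow resonances contribute fully to the mean delay. The field dependence shows in the typical value, $\rtyp=\exp\av{\ln\reff}$. Since $\ln\reff$ is convex in the variables $\ln x_j$, Jensen's inequality and Eq.~\eqref{eq:xprop} give
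\begin{equation}\label{eq:bound}
\rtyp\ge\sum_J\rho_J\exp\Big(-\sum_{j<J}\frac2{g_j}\Big).
\end{equation}
This bound holds for every ladder and every field.

\subsection{Localization transition}\label{sec:trans}

We now use Eq.~\eqref{eq:ladder} and take $\cR$ large at fixed $g$. We write $\asymp$ when the ratio of two quantities lies between positive constants. These may depend on $g$, on the order of the moment, and on the constants assumed below Eq.~\eqref{eq:Ec}.

By Eq.~\eqref{eq:xmom}, $X_J$ typically falls off as $J^{-2/g}$, while the number of states between $J$ and $2J$ grows as $J^2$. The two powers balance at $g=1$. In Appendix~\ref{app:asym} we prove that
\begin{equation}\label{eq:trans}
\rtyp\asymp\begin{cases}\rho_0,&\cE<\cE_c,\\[1mm]\rho_0\,(\rtot/\rho_0)^{1-\cE_c^2/\cE^2},&\cE>\cE_c,\end{cases}
\end{equation}
and that $\rtyp=\rho_0\cR^{o(1)}$ at $\cE=\cE_c$. Thus Eq.~\eqref{eq:bound} is sharp up to a constant on both sides of the transition. Above $\cE_c$, the variable $\ln(\reff/\rho_0)$ is asymptotically normal, with mean $(1-1/g)\ln\cR$ and variance $(2/g)\ln\cR$. For $0<s\le1$ and $s\ne1-g$, the moments are
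\begin{equation}\label{eq:moments}
\av{\reff^s}^{1/s}\asymp\rho_0\,\cR^{\max\{0,\,1-(1-s)/g\}} .
\end{equation}
By Eq.~\eqref{eq:main}, the same statements hold for $\tau/2\pi\hbar$.

Below $\cE_c$, a typical scattering state stays at small $J$, however many manifolds are energetically accessible. Above $\cE_c$, it samples a fraction of order $\cR^{-1/g}$ of the total DOS. The strong-field formula is therefore approached only on the scale $g\sim\ln\cR$.

\subsection{Loss and decay of complexes}\label{sec:loss}

Experiments detect the destruction of complexes by light or by a third molecule. For a destruction rate $\Gamma$, the mean fraction lost is
\begin{equation}\label{eq:P}
P(\Gamma)=\av{1-|S(E+i\hbar\Gamma/2)|^2}=\Gamma\int_0^\infty e^{-\Gamma t}\,\Pi(t)\,dt .
\end{equation}
Here $\Pi(t)$ is the probability that a complex formed by a short incoming pulse survives for a time $t$ when $\Gamma=0$. A single exponential decay would give $P\propto\Gamma$ for slow loss.

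In Appendix~\ref{app:loss} we prove that, for $\Gamma\tau_0\to0$ with $\Gamma\tau_0\ge1/\cR$,
\begin{equation}\label{eq:alpha}
P(\Gamma)=(\Gamma\tau_0)^{\alpha+o(1)},\qquad
\alpha=\begin{cases}1-g,&0<g\le1/2,\\ 1/(4g),&g\ge1/2 .\end{cases}
\end{equation}
Correspondingly, $\Pi(t)=(t/\tau_0)^{-\alpha+o(1)}$ for $1\ll t/\tau_0\le\cR^{1-\delta}$, with any fixed $\delta>0$.

Since $\alpha<1$, no single effective lifetime describes the loss in this range. The long-time tail is present even in the localized phase. At $\cE=\cE_c/\sqrt2$, for example, the typical sticking time is still of order $\tau_0$, but the survival probability decays with exponent $1/2$.

\subsection{NaK-NaK and RbCs-RbCs}\label{sec:num}

Man \emph{et al.}~\cite{man} measure the field by $\Omega=(\rho_0+\rho_1)v_0$. With $\rho_1=3\rho_0$, Eq.~\eqref{eq:defs} gives
\begin{equation}
g=\frac{3\pi^2}{4}\Omega^2 .
\end{equation}
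The transition is thus at $\Omega=0.37$. The strong-field limit is approached around $\Omega=0.37\sqrt{\ln\cR}$. This varies very slowly with the length of the ladder, which is consistent with their numerical crossover near $\Omega=1$.

They report $\Omega=1$ at 48~V/cm for NaK-NaK and at 3.7~V/cm for RbCs-RbCs. This corresponds to $\cE_c=18$ and 1.4~V/cm. A second estimate uses their dipole spectral densities, 3.7 and 6.1~D$^2$\,ps, read as $C_d/2\pi$. With $\tau_0=6.0$ and $253~\mu$s from Ref.~\cite{ckg}, which rest on a different PES, Eq.~\eqref{eq:Ec} gives 46 and 5.6~V/cm. The available inputs therefore fix only the order of magnitude of $\cE_c$.

For NaK-NaK, Ref.~\cite{ckg} gives a ratio of $1.7\times10^4$ between the $M=0$ and $J=0$ densities. Half of the $M=0$ states have the required reflection symmetry, so $\cR\approx10^4$. For illustration, we use Eq.~\eqref{eq:ladder} for $J<100$ and omit higher manifolds. We approximate $\sum_{j<J}(j+1)^{-1}$ by $\ln(J+\frac12)+\gamma_E$, where $\gamma_E$ is Euler's constant, and replace the sum over $J\ge1$ by an integral. The right-hand side of Eq.~\eqref{eq:bound} becomes
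\begin{equation}\label{eq:closed}
\rho_0\left[1+e^{-2\gamma_E/g}\,\frac{\cR^{1-1/g}-1}{1-1/g}\right].
\end{equation}
Table~\ref{tab} lists the resulting values. More than three of the four orders of magnitude between the two limits are gained before $\Omega$ reaches 1.

\begin{table}
\caption{Decay exponent and lower bound on the typical DOS, evaluated with Eq.~\eqref{eq:closed} for $\cR=10^4$ and $\tau_0=6.0~\mu$s.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\cE/\cE_c$&$\Omega$&$\alpha$&Bound on $\rtyp/\rho_0$&Bound on $2\pi\hbar\rtyp$\\
\hline
0.5&0.18&$3/4$&1.0&$6.0~\mu$s\\
1&0.37&$1/4$&3.9&$23~\mu$s\\
$\sqrt2$&0.52&$1/8$&$1.1\times10^2$&0.67~ms\\
2&0.74&$1/16$&$1.0\times10^3$&6.0~ms\\
2.72&1&0.034&$2.8\times10^3$&17~ms
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion and discussion}

Equation~\eqref{eq:main} extends the DOS and sticking time of Ref.~\cite{ckg} from two limiting cases to all Stark couplings, and it replaces the fitted DOS of Ref.~\cite{man} by an exact distribution. At low $J$, the only input besides the DOS is the dipole correlation integral $C_d$. The solution gives a critical field, the growth of the typical DOS above it, and the decay exponent at every field.

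These results are exact within the model of Sec.~\ref{sec:model}. That a real complex obeys GOE statistics, with Stark couplings represented by Eq.~\eqref{eq:stark}, is the statistical assumption. We have not determined the prefactors in Eqs.~\eqref{eq:trans} and \eqref{eq:alpha}. At finite $\cR$ the transition is rounded. Comparing the mean and standard deviation of $\ln\reff$ suggests a width $|g-1|\sim(2/\ln\cR)^{1/2}$, which is about $0.5$ for NaK-NaK.

We assumed ideal coupling to the entrance channel. A fixed transmission $T<1$, due for instance to quantum reflection, leaves all exponents unchanged. By Appendix~\ref{app:loss}, it multiplies $\tau$ by an independent, field-independent factor, and $P$ by a number between $T$ and 1. We have omitted the time spent at long range and the polarization of the incoming molecules \cite{quemener}. For $M\ne0$, for crossed fields, or with hyperfine coupling, the manifolds are connected in loops and our derivation does not apply.

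We do not claim that stray fields explain the observations of Ref.~\cite{disagree}. The theory could be tested by measuring the survival of bosonic complexes in the dark as a function of a small, controlled electric field.

\section{Appendix}

\subsection{Statistics of the factors $x_j$}\label{app:x}

In this subsection we drop the index $j$ on $x_j$ and $g_j$. Equation~\eqref{eq:xn} can be written as $x^{(n)}=\mathrm{Re}\,e^T(1+zU)(1-zU)^{-1}e$. By the orthogonal invariance of the COE, we may take $e$ to be the first basis vector. Block inversion gives
\begin{equation}\label{eq:w}
x^{(n)}=\frac{1-|w|^2}{|1-w|^2},\qquad w=zU_{11}+z^2U_{12}(1-zU_{22})^{-1}U_{21} .
\end{equation}
Multiplying the first row and the first column of $U$ by $e^{i\phi/2}$ preserves the COE and sends $w$ to $e^{i\phi}w$. The phase of $w$ is therefore uniform and independent of $|w|$. Along a subsequence on which $w$ converges in distribution, we obtain the same representation for $x$. There $|w|<1$, because $x>0$.

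Let $\zeta=(1+|w|^2)/(1-|w|^2)$. By Laplace's integral, the phase average of $x^s$ is the Legendre function $P_{-s}(\zeta)=P_{s-1}(\zeta)$. The phase average of $\ln x$ is $\ln(1-|w|^2)$. Hence
\begin{equation}\label{eq:sym}
\av{x^s}=\av{x^{1-s}},\qquad \av x=1,\qquad \av{x^2}=\av\zeta,\qquad \av{\ln x}=-\Big\langle\ln\frac{1+\zeta}2\Big\rangle .
\end{equation}

Next, let $\ell_k=g/(4\pi^2\epsilon_k^2+g^2/4)$. We split $\Delta=x-1$ into the uncorrelated parts $\Delta_1=\sum_k(\xi_k^2-1)\ell_k$ and $\Delta_2=\sum_k\ell_k-1$. Their variances are
\begin{equation}
\av{\Delta_1^2}=2\Big\langle\sum_k\ell_k^2\Big\rangle=\frac4g,\qquad \av{\Delta_2^2}=2\int_0^\infty e^{-gt}\mathcal F(t)\,dt\le\frac4{g^2} .
\end{equation}
Here $\mathcal F$ is the GOE form factor, which satisfies $0\le\mathcal F(t)\le2t$ \cite{mehta}. This gives the variance in Eq.~\eqref{eq:xprop}. Jensen's inequality in Eq.~\eqref{eq:sym} then yields $\av{\ln x}\ge-\ln(1+2/g+2/g^2)\ge-2/g$.

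For fixed levels, the fourth moment of $\Delta_1$ is $12(\sum\ell_k^2)^2+48\sum\ell_k^4\le60(\sum\ell_k^2)^2$. Since $\ell_k\le4/g$, we have $\sum\ell_k^2\le4(1+\Delta_2)/g$, so $\av{\Delta_1^4}=O(g^{-2})$. Therefore
\begin{equation}
\av{\min(\Delta^2,\Delta^4)}\le16\av{\Delta_1^4}+4\av{\Delta_2^2}=O(g^{-2}).
\end{equation}
The Cauchy-Schwarz inequality gives $\av{\min(\Delta^2,|\Delta|^3)}=O(g^{-3/2})$. For $0\le\mathrm{Re}\,s\le2$ and all $x>0$,
\begin{equation}
\left|x^s-1-s\Delta-\tfrac12s(s-1)\Delta^2\right|\le C_s\min(\Delta^2,|\Delta|^3),
\end{equation}
with $C_s$ locally bounded. Averaging proves Eq.~\eqref{eq:xmom} in this strip, and Eq.~\eqref{eq:sym} extends it to $\mathrm{Re}\,s\ge-1$. Cauchy's formula at $s=0$ gives $\av{\ln x}=-2/g+O(g^{-3/2})$.

\subsection{DOS of a long ladder}\label{app:asym}

Below, $c$ and $C$ are positive constants that do not depend on $J$, $\cR$, or $\Gamma$. For $1\le J\le c_0J_*$ we have $\sum_{j<J}g_j^{-1}=g^{-1}\ln J+O(1)$ and $\sum_{j<J}g_j^{-3/2}=O(1)$. By independence and Eq.~\eqref{eq:xmom},
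\begin{equation}\label{eq:X}
\av{X_J^s}\asymp J^{2s(s-1)/g}\quad(-1\le s\le2),\qquad \av{\ln X_J}=-\frac2g\ln J+O(1).
\end{equation}
Equation~\eqref{eq:xmom} at imaginary $s$ shows that $\ln X_J$ is asymptotically normal, with variance $(4/g)\ln J$.

Let $J_1$ be the largest power of two with $2J_1\le c_0J_*$. We divide the ladder into the block $\{0\}$, the dyadic blocks $[J,2J)$ for $J=1,2,4,\dots,J_1/2$, and a final block $[J_1,J_\mathrm{max}]$. A block $\mathcal B$ that starts at $J\ge1$ has DOS $\rho_\mathcal{B}\asymp\rho_0J^2$. Its contribution to $\reff$ is
\begin{equation}
Y_\mathcal{B}=\rho_\mathcal{B}X_JZ_\mathcal{B},\qquad Z_\mathcal{B}=\sum_{j\in\mathcal B}\frac{\rho_j}{\rho_\mathcal{B}}\frac{X_j}{X_J} .
\end{equation}
The factor $Z_\mathcal{B}$ is independent of $X_J$ and has mean 1. For a dyadic block, concavity of the logarithm gives $\av{\ln Z_\mathcal{B}}\ge-2\sum_{j\in\mathcal B}g_j^{-1}\ge-C$. A bound $-C$ also holds for the final block, since $[J_1,2J_1)$ carries a fixed fraction of its DOS. Thus $\av{|\ln Z_\mathcal{B}|}\le C$, and $\av{Z_\mathcal{B}^s}\asymp1$ for $0<s\le1$.

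For these $s$ it follows that
\begin{equation}
\av{Y_\mathcal{B}^s}\asymp\rho_0^sJ^{2s[1-(1-s)/g]},\qquad \max_\mathcal{B}\av{Y_\mathcal{B}^s}\le\av{\reff^s}\le\sum_\mathcal{B}\av{Y_\mathcal{B}^s}.
\end{equation}
The sum is geometric, which proves Eq.~\eqref{eq:moments}. We also have $\rho_0\le\rtyp\le\av{\reff^s}^{1/s}$. Taking $s$ small gives the statements of Sec.~\ref{sec:trans} for $g\le1$.

Now let $g>1$ and $0<s<\min(1,g-1)$. For a dyadic block, $Y_\mathcal{B}/X_{J_1}$ is the product of the independent factors $Y_\mathcal{B}/X_{2J}$ and $X_{2J}/X_{J_1}$. By Eq.~\eqref{eq:X} with negative exponents, the first has mean at most $C\rho_\mathcal{B}$, and the second has $s$th moment at most $C(J_1/J)^{2s(1+s)/g}$. The block $\{0\}$ is bounded in the same way, and the final block has $\av{Y_\mathcal{B}/X_{J_1}}\le\rtot$. Hence
\begin{equation}
\Big\langle\Big(\frac{\reff}{\rtot X_{J_1}}\Big)^s\Big\rangle\le C\sum_{J=1,2,4,\dots,J_1}(J/J_1)^{2s[1-(1+s)/g]}\le C .
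\end{equation}
The final block alone gives $\reff/(\rtot X_{J_1})\ge cZ_\mathcal{B}$. Together, these bounds show that $\ln\reff-\ln\rtot-\ln X_{J_1}$ has a bounded mean absolute value. Since $2\ln J_1=\ln\cR+O(1)$, Eq.~\eqref{eq:trans} and the normal limit follow from the properties of $X_{J_1}$.

\subsection{Loss probability}\label{app:loss}

Let $\gamma=\Gamma\tau_0$ and $\eta=\hbar\Gamma/2$. We use the same blocks, except that the final block now starts at a power of two $J_\Gamma\asymp\gamma^{-1/2}$ with $J_\Gamma\le J_1$. This is possible because $\gamma\ge1/\cR$. We work at finite $n$, and the estimates hold for both the upper and the lower limit as $n\to\infty$. The delays in Eq.~\eqref{eq:finite} converge in distribution and have $n$-independent means, so their tail means and their moments of order $0<s<1$ converge too.

\emph{Reduction to one block.} Give each block its own complex energy. Then $S$ is bounded and analytic in each energy in the upper half plane. By the Poisson formula, $S(E+i\eta)$ is the average of $S$ over independent real shifts of the block energies, each Cauchy distributed with half-width $\eta$. For real shifts $|S|=1$, so $1-|S(E+i\eta)|^2$ is the variance of $S$ over the shifts.

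The variance of a function of independent variables is at least the mean of its variance over any one of them. By the Efron-Stein inequality \cite{efron}, it is at most the sum of these means. By the shift invariance in (i), real shifts of the other blocks do not affect ensemble averages. Therefore
\begin{equation}\label{eq:ES}
\max_\mathcal{B}P_\mathcal{B}\le P\le\sum_\mathcal{B}P_\mathcal{B},
\end{equation}
where $P_\mathcal{B}$ is the mean loss when only block $\mathcal B$ absorbs.

\emph{Reduction to one channel.} Let $\mathcal B$ start at $J\ge1$. The part below $a_J^-$ is lossless and has a symmetric unitary scattering matrix with $1+n$ channels. By the polar decomposition \cite{beenakker}, a unitary rotation at the cut leaves one channel connected to the entrance, with transmission $T$, and closes the others with the condition $f=0$. By (i), the rotation can be absorbed into manifold $J$. The upper part is then an independent copy of our model that starts at $J$ with one ideal channel.

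Let $r$ be its scattering amplitude and $A=1-|r|^2$ its loss. By (i), $r$ has a uniform overall phase. The total loss is $TA/|1-\sqrt{1-T}\,r|^2$, whose phase average is $TA/(T+A-TA)$. Thus
\begin{equation}\label{eq:min}
\tfrac12\av{\min(T,A)}\le P_\mathcal{B}\le\av{\min(T,A)} .
\end{equation}

Without loss, the lower part multiplies the time spent in manifold $J$ by the independent factor $T/|1-\sqrt{1-T}\,e^{i\phi}|^2$, with $\phi$ uniform. We apply Eq.~\eqref{eq:main} to the full ladder and to the upper part. This shows that the factor has the same $s$th moment as $X_J$ for $0<s<1$. For $s<1/2$, the phase average of $|1-\sqrt{1-T}\,e^{i\phi}|^{-2s}$ lies between 1 and a constant. Hence
\begin{equation}\label{eq:T}
\av{T^s}\asymp J^{-2s(1-s)/g},\qquad 0<s<\tfrac12 .
\end{equation}

\emph{Loss in the upper part.} Let $\tau'$ be the time spent in $\mathcal B$ for the upper part alone. By Eq.~\eqref{eq:main}, it is distributed as $\tau_\mathcal{B}Z_\mathcal{B}/\chi_3^2$, where $\tau_\mathcal{B}=2\pi\hbar\rho_\mathcal{B}$. Regard $r$ as a function of the block energy. Multiply it by a constant phase so that $r(E)=1$, and write $r=(1-i\mathcal K)/(1+i\mathcal K)$. The function $\mathcal K$ is real on the real axis and maps the upper half plane to the lower one. Its spectral representation gives $|\mathrm{Im}\,\mathcal K(E+i\eta)|\le\eta|\mathcal K'(E)|$, so
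\begin{equation}\label{eq:julia}
A\le4|\mathrm{Im}\,\mathcal K(E+i\eta)|\le\Gamma\tau' .
\end{equation}
In particular, $\av A\le\gamma_\mathcal{B}\equiv\Gamma\tau_\mathcal{B}$.

For a dyadic block with $\gamma_\mathcal{B}\le1$ there is a matching lower bound. The Poisson formula and shift invariance give $\av A=\av{1-\cos\Theta}$. Here $\Theta=\hbar^{-1}\int_0^\varepsilon\tau'(E+E')\,dE'$, and the average includes a Cauchy variable $\varepsilon$ of half-width $\hbar\Gamma$. The event $1/2\le\varepsilon\tau_\mathcal{B}/\hbar\le1$ has probability at least $\gamma_\mathcal{B}/4\pi$. Given such an $\varepsilon$, Markov's inequality yields $\Pr(\Theta>\pi)\le1/\pi$.

Because $\av{|\ln Z_\mathcal{B}|}\le C$, there is a constant $c_1>0$ with $\Pr(\tau'<c_1\tau_\mathcal{B})\le1/8$. With probability at least $3/4$, we then have $\tau'\ge c_1\tau_\mathcal{B}$ on half of the integration interval, and so $\Theta\ge c_1/4$. Thus $c_1/4\le\Theta\le\pi$ with probability at least $3/4-1/\pi$, which proves $\av A\ge c\gamma_\mathcal{B}$.

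Furthermore, $\av{Z_\mathcal{B}^2}\le C$ and $\av{(\chi_3^2)^{-5/4}}<\infty$. By Eq.~\eqref{eq:julia}, the event $A>L\gamma_\mathcal{B}$ therefore contributes at most $C\gamma_\mathcal{B}L^{-1/4}$ to $\av A$. For a large fixed $L$ and $h=L\gamma_\mathcal{B}$, it follows that $\av{\min(A,h)}\ge c\gamma_\mathcal{B}$. We insert $\min(T,A)\ge\min(T,h)\min(A,h)/h$ into Eq.~\eqref{eq:min} and use independence to obtain
\begin{equation}\label{eq:lower}
P_\mathcal{B}\ge c\,\av{\min(T,\gamma_\mathcal{B})} .
\end{equation}

\emph{The exponent.} Fix $0<s<\min(g,1/2)$. For every block with $J\ge1$ we have $\av A\le C\gamma J^2$; for the final block this follows from $A\le1$. Since $\min(T,A)\le T^sA^{1-s}$, Eqs.~\eqref{eq:min} and \eqref{eq:T} give
\begin{equation}
P_\mathcal{B}\le C\gamma^{1-s}J^{2(1-s)(1-s/g)} .
\end{equation}
This increases with $J$, and the block $\{0\}$ contributes at most $\gamma$. Summing up to $J_\Gamma$ in Eq.~\eqref{eq:ES} yields
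\begin{equation}\label{eq:up}
P\le C\gamma^{s(1-s)/g} .
\end{equation}

For the lower bound, weight the distribution of $T$ by $T^s/\av{T^s}$. Markov's inequality and Eq.~\eqref{eq:T}, at exponents slightly above and below $s$, show that $\ln T/\ln J\to-2(1-2s)/g$ in the weighted probability. Removing the weight, $T=J^{-2(1-2s)/g+o(1)}$ has probability at least $J^{-2s^2/g-o(1)}$.

We choose the dyadic block with $\gamma J^2\asymp J^{-2(1-2s)/g}$. For small $\gamma$ it lies below $J_\Gamma$ and has $\gamma_\mathcal{B}\le1$. Equations~\eqref{eq:ES} and \eqref{eq:lower} give
\begin{equation}\label{eq:low}
P\ge J^{-2(1-s)^2/g-o(1)}=\gamma^{(1-s)^2/(1+g-2s)+o(1)} .
\end{equation}
As $s\to\min(g,1/2)$, the exponents in Eqs.~\eqref{eq:up} and \eqref{eq:low} both tend to $\alpha$. This proves Eq.~\eqref{eq:alpha}.

Finally, $\Pi$ is nonincreasing, so Eq.~\eqref{eq:P} implies
\begin{equation}
(1-e^{-1})\,\Pi(1/\Gamma)\le P(\Gamma)\le\Pi(t)+\Gamma\int_0^t\Pi(t')\,dt' .
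\end{equation}
The first inequality gives $\Pi(t)\le(t/\tau_0)^{-\alpha+o(1)}$. In the second, we set $t/\tau_0=\gamma^{-(1-\delta')}$ with $0<\delta'\le\delta$. The integral term is then at most $\gamma^{\alpha+\delta'(1-\alpha)+o(1)}$, which is negligible compared with $P$. Letting $\delta'\to0$ gives the matching lower bound on $\Pi(t)$.

\end{document}
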